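# A self-contained proof of the Bugeaud–Kaneko theorem on the digits of smooth numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b\ge 2$ be an integer. Bugeaud and Kaneko bounded an integer not divisible by $b$ in terms of its prime factors and of the number of its nonzero digits in base $b$. We prove their inequality, uniformly in the number of digits, without quoting any result on linear forms in logarithms and without any zero estimate.

## 1. Introduction and results

Stewart [13] showed that, for multiplicatively independent integers $a,b\ge2$, the number of nonzero digits of $a^n$ in base $b$ is at least of order $(\log n)/\log\log n$. Bugeaud [4] asked more generally whether a large integer can be both very smooth and very sparse. The main result of Bugeaud and Kaneko [6, Theorem 1.2] is a quantitative answer.

Write $P[N]$ for the greatest prime factor of an integer $N\ge2$ and $\omega(N)$ for the number of its distinct prime factors. We prove their result in the following form.

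**Theorem 1.1.** *Let $b\ge2$ be an integer. There are effectively computable numbers $c$, depending only on $b$, and $C$, absolute, with the following property. If a positive integer $N$ is not divisible by $b$ and has exactly $k\ge2$ nonzero digits in base $b$, then*
$$
\frac{\log\log N}{k-1}\le c+\log k+\omega(N)\bigl(C+\log\log P[N]\bigr)+\log\log\bigl(k\log P[N]\bigr).
$$

The statement in [6] has $k$ in the denominator and assumes $N$ large, so it is contained in Theorem 1.1.

The proof in [6] quotes the estimate of Matveev [10] for complex logarithms and that of Yu [16] for $p$-adic logarithms. The simplest earlier proof known to us is due to Bugeaud [5, Lemma 3.2]. It needs only Matveev's estimate, and it also gives the denominator $k-1$. In both proofs nearly all the work lies in the quoted theorems, which depend on zero estimates on algebraic groups. Even the rational case of Matveev's theorem takes more than fifty pages in [11].

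Here the only external inputs are Siegel's lemma over $\mathbb Z$, a Chebyshev bound for $\operatorname{lcm}(1,\dots,R)$, and the basic properties of the $p$-adic logarithm and exponential. We reduce Theorem 1.1 to one $p$-adic inequality, and we prove that inequality in full. The zero estimate is replaced by a fact of linear algebra: the translates of a nonzero finitely supported function on $\mathbb Z^m$ are linearly independent. We have not met this use of it in the literature.

The other ideas are borrowed. Truncating the expansion of $N$ goes back to [13]; we truncate $p$-adically as in [6] and multiply the resulting inequalities as in [5]. The auxiliary function and the extrapolation are Baker's, and the extraction of roots is the Kummer descent of [3, 2, 14]. The binomial polynomials are Fel'dman's [7], in a form due to Baker and Matveev. The pigeonhole step which avoids a factor $m^m$ is Matveev's [9], adapted to the $p$-adic case by Yu [16]. Counting equations by their rank is an idea of Philippon and Waldschmidt [12].

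Section 2 states the $p$-adic inequality and three elementary lemmas. The theorems are proved in Section 3, and Section 4 contains some comments.

## 2. A $p$-adic estimate and three lemmas

Let $v_p$ denote the $p$-adic valuation, and put $|x|_p=p^{-v_p(x)}$.

**Theorem 2.1.** *Let $p$ be a prime. Let $a_1,\dots,a_m\ge2$ be pairwise coprime integers, none of which is a perfect power or a multiple of $p$. Let $r_1,\dots,r_m$ be nonzero integers, and let $B\ge3$ be an upper bound for all the $|r_j|$ and $\log a_j$. Then*
$$
v_p\bigl(a_1^{r_1}\cdots a_m^{r_m}-1\bigr)\le (2^mp)^{C_0}\,(\log a_1)\cdots(\log a_m)\log B,
$$
*where $C_0$ is absolute and effectively computable.*

The first lemma is Siegel's consequence of the pigeonhole principle [1, Chapter 2, Lemma 1].

**Lemma 2.2.** *A system of at most $n/2$ homogeneous linear equations in $n$ unknowns, with integer coefficients of absolute value at most $H$, where $H\ge1$, has a nonzero integer solution with entries of absolute value at most $nH$.*

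For positive integers $K,R,U$, consider the polynomials
$$
\varphi(z)=\binom{Kz}{R}^{u}\binom{Kz}{h},\qquad 0\le u<U,\quad 0\le h<R. \tag{2.1}
$$
Their degrees are $0,1,\dots,UR-1$. Since $v_p(n!)\le n$, their coefficients have valuation at least $-UR$. Put $\delta=\operatorname{lcm}(1,\dots,R)$, and recall that $\delta<3^R$ (see [8]).

**Lemma 2.3.** *Let $Y\ge R$ and $t\ge0$ be integers, and let $z\in K^{-1}\mathbb Z\cap[0,Y)$. Then $\delta^t\varphi^{(t)}(z)$ is an integer of absolute value at most $t!\,3^{Rt}(4K)^{UY}$.*

*Proof.* For $1\le h\le R$ we have
$$
\binom{\delta y}{h}=\frac{\delta y}{h}\prod_{0<l<h}\Bigl(\frac{\delta y}{l}-1\Bigr)\in\mathbb Z[y].
$$
By Vandermonde's identity, $\varphi(z+\delta y)\in\mathbb Z[y]$, which gives the integrality. For complex $\zeta$ with $|\zeta|\le Y+1$ and for $h\le R$, we have $\bigl|\binom{K\zeta}{h}\bigr|\le K^h\binom{Y+h}{h}\le(4K)^Y$. Now apply Cauchy's inequality on the circle $|\zeta-z|=1$. ∎

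**Lemma 2.4.** *Let $\mathcal Z\subset\mathbb Z_p$ be an arithmetic progression of $n$ terms whose difference is a unit, and let $\Delta\ge1$ be an integer. Let $f=\sum f_lz^l\in\mathbb Q_p[[z]]$ converge on $\mathbb Z_p$. Suppose that*
$$
v_p(f_l)\ge V\quad(l\ge n\Delta),\qquad v_p\bigl(f^{(l)}(x)\bigr)\ge V\quad(x\in\mathcal Z,\ 0\le l<\Delta).
$$
*Then $v_p(f(z))\ge V-3n\Delta$ for all $z\in\mathbb Z_p$.*

*Proof.* Discarding the terms of degree at least $n\Delta$ affects neither the hypotheses nor the conclusion. After doing so and making an affine change of variable, we may assume that $\deg f<n\Delta$ and $\mathcal Z=\{0,\dots,n-1\}$.

Put $Q_x(z)=\prod_{y\in\mathcal Z,\,y\ne x}(z-y)^\Delta$. By partial fractions, $f=\sum_xQ_xg_x$, where $g_x$ is the Taylor polynomial of degree less than $\Delta$ of $f/Q_x$ at $x$. The first $\Delta$ Taylor coefficients of $f$ at $x$ have valuation at least $V-\Delta$. Since $\prod_{y\neq x}(x-y)$ divides $(n-1)!$, the first $\Delta$ coefficients of
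$$
\frac1{Q_x(x+u)}=\prod_{y\ne x}(x-y)^{-\Delta}\Bigl(1+\frac u{x-y}\Bigr)^{-\Delta}
$$
have denominators dividing $(n-1)!^{2\Delta}$, hence valuation at least $-2n\Delta$. The lemma follows. ∎

## 3. Proofs

We begin with Theorem 2.1 and keep its notation. Put $\Omega=(\log a_1)\cdots(\log a_m)$, so that $\log 2\le\Omega\le B^m$. For $\lambda\in\mathbb Z^m$, write
$$
a^\lambda=a_1^{\lambda_1}\cdots a_m^{\lambda_m},\qquad \gamma_j(\lambda)=r_m\lambda_j-r_j\lambda_m\quad(1\le j<m).
$$
For $\tau\in\mathbb Z_{\ge0}^{m-1}$, write $\gamma(\lambda)^\tau=\prod\gamma_j(\lambda)^{\tau_j}$ and $|\tau|=\sum\tau_j$. For real $T>0$, consider the box
$$
\Lambda(T)=\Bigl\{\lambda\in\mathbb Z^m:\ 0\le\lambda_j\le\frac{T}{m\log a_j}\ \text{ for all } j\Bigr\}.
$$
The numbers $a^\lambda$ with $\lambda\in\Lambda(T)$ are distinct positive integers not exceeding $e^T$.

A *relation of degree $T$* on a finite subset of $\mathbb Z^m$ is a family $(c_\lambda)$ of rational numbers, indexed by this set, such that
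$$
\sum_\lambda c_\lambda\gamma(\lambda)^\tau=0\qquad(|\tau|\le T).
$$
Since the $\gamma_j$ are linear, a relation remains one when the set is translated or dilated. Let $\rho(T)$ be the rank of this system of equations on $\Lambda(T)$.

Let $\kappa=2$ if $p$ is odd and $\kappa=3$ if $p=2$. Put
$$
w=3000\lceil m/\log p\rceil,\qquad E=w\log p,
$$
so that $3000m\le E\le3000(m+\log p)$. Let $K=\kappa^J$ be the least power of $\kappa$ with $K\ge p^{2w}=e^{2E}$, and put
$$
T_0=6^mK\Omega,\qquad R=\kappa\lceil\log(BT_0)\rceil .
$$
We call $T$ *deficient* if
$$
K/4\le T\le T_0\qquad\text{and}\qquad\rho(T)\le\frac{2m}{K}\,\#\Lambda(T).
$$
We shall see that $T_0$ is deficient and that, if $v_p(a^r-1)$ is too large, half of a deficient number is again deficient. This is absurd. The main step is the following lemma.

**Lemma 3.1.** *Assume that*
$$
v_p(a^r-1)\ge3^mwRT_0. \tag{3.1}
$$
*If $T$ is deficient, then there is a nonzero relation of degree $T/2$ on $\Lambda(T/K)$.*

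*Proof.* We use the polynomials (2.1) with $U=\lfloor T/E\rfloor\ge T/(2E)$. Let $\lambda\in\Lambda(T)$ and $t+|\tau|\le T$. Then $t!\,|\gamma(\lambda)^\tau|\le(2BT)^T\le e^{RT}$. Also $(4K)^U\le e^{3T}$. So, for every integer $Y\ge R$ and every $z\in K^{-1}\mathbb Z\cap[0,Y)$, Lemma 2.3 shows that
$$
\delta^t\varphi^{(t)}(z)\gamma(\lambda)^\tau\ \text{ is an integer of absolute value at most } e^{6TY}. \tag{3.2}
$$
For $i\geq 0$ and a positive multiple $X$ of $R$, put
$$
\mathcal Z_i(X)=\{z\in[0,X):\ \kappa^iz\in1+\kappa\mathbb Z\}.
$$
This is an arithmetic progression in $\mathbb Z_p$ with $\kappa^{i-1}X$ terms, and its difference is a unit.

*Step 1: the auxiliary functions.* Choose $\Lambda_0\subset\Lambda(T)$ with $\#\Lambda_0\ge p^{-w}\#\Lambda(T)$ on which $a^\lambda$ is constant modulo $p^w$. We look for integer combinations $A_\lambda$ of the polynomials (2.1), not all zero, such that
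$$
\sum_{\lambda\in\Lambda_0}\delta^tA_\lambda^{(t)}(z)\,\gamma(\lambda)^\tau a^{z\lambda}=0\qquad(z\in\mathcal Z_0(R),\ t+|\tau|\le T). \tag{3.3}
$$
There are $UR\,\#\Lambda_0\le e^{TR}$ unknowns. By (3.2), the coefficients are integers bounded by $e^{7TR}$. There are at most $RT$ pairs $(z,t)$, and for each pair it is enough to keep at most $\rho(T)$ of the equations. Since $T$ is deficient and $p^w=e^E\ge8mE$, the number of equations kept is at most
$$
RT\rho(T)\le2mRTp^{-w}\,\#\Lambda_0\le\tfrac12UR\,\#\Lambda_0.
$$
Lemma 2.2 gives a nonzero solution whose entries are bounded by $e^{8TR}$.

Fix $\mu\in\Lambda_0$ with $A_\mu\ne0$. For $\lambda\in\Lambda_0$, the number $\alpha_\lambda=a^{\lambda-\mu}$ lies in $1+p^w\mathbb Z_p$. So $\alpha_\lambda^z=\exp(z\log_p\alpha_\lambda)$ is defined for all $z\in\mathbb Z_p$, where $\log_p$ is the $p$-adic logarithm on $\mathbb Z_p^\times$. For $0\le i\le J$, put
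$$
\Lambda_i=\{\lambda\in\Lambda_0:\ \alpha_\lambda^{1/\kappa^i}\in\mathbb Q\},\qquad
f_{i,t,\tau}(z)=\sum_{\lambda\in\Lambda_i}A_\lambda^{(t)}(z)\,\gamma(\lambda)^\tau\alpha_\lambda^z .
$$
The sets $\Lambda_i$ decrease, and they all contain $\mu$. For $\sigma\le T$, let $H(i,X,\sigma)$ be the assertion
$$
f_{i,t,\tau}\ \text{ vanishes on }\mathcal Z_i(X)\text{ whenever } t+|\tau|\le\sigma .
$$
By (3.3), $H(0,R,T)$ holds.

We record a Liouville inequality. Let $t,\tau,Y,z$ be as in (3.2). The $K$-th power of $a^{Y\mu}\alpha_\lambda^z$ is the integer $a^{Kz\lambda+K(Y-z)\mu}$, which is at most $e^{KTY}$. Hence $\xi=\delta^ta^{Y\mu}f_{i,t,\tau}(z)$ is an algebraic integer whose conjugates have modulus at most
$$
e^{TR}\cdot e^{8TR}\cdot e^{6TY}\cdot e^{TY}\le e^{16TY}.
$$
Moreover, $\xi$ divides its norm in $\mathbb Z_p$. So, if $f_{i,t,\tau}(z)$ has degree at most $d$ over $\mathbb Q$, then
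$$
f_{i,t,\tau}(z)=0\qquad\text{or}\qquad|f_{i,t,\tau}(z)|_p\ge e^{-16dTY}. \tag{3.4}
$$

*Step 2: extrapolation.* Let $0\le i<J$, let $X\in\{R,3R,\dots,3^{m-1}R\}$, and put $\theta_i=T/(8m\kappa^i)$. Assume $H(i,X,\sigma)$, and let $f=f_{i,t,\tau}$ with $t+|\tau|\le\sigma-\theta_i$. We claim that
$$
|f(z)|_p<e^{-48TX}\qquad(z\in\mathbb Z_p). \tag{3.5}
$$

We apply Lemma 2.4 to $\mathcal Z_i(X)$ with $\Delta=\lceil\theta_i\rceil$. Put $L=\kappa^{i-1}X\Delta$ and $V=wL/2+3L$. Since $\kappa^{i-1}\le K/4\le T$, we have
$$
\frac{TX}{24m}\le L\le2TX,\qquad UR\le\frac{TX}{3000m}\le\frac L{100}.
$$
The coefficient of $z^l$ in $\alpha_\lambda^z$ has valuation at least $(w-1)l$. So the coefficients of $f$ of index at least $L$ have valuation at least $(w-1)(L-UR)-UR\ge V$.

Next, let $x\in\mathcal Z_i(X)$ and $0\le l<\Delta$, so that $l<\theta_i$. We have
$$
f^{(l)}(x)=\sum_{h=0}^l\binom lh\sum_{\lambda\in\Lambda_i}A_\lambda^{(t+l-h)}(x)\,\gamma(\lambda)^\tau(\log_p\alpha_\lambda)^h\alpha_\lambda^x \tag{3.6}
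$$
and
$$
\log_p\alpha_\lambda=\sum_{j<m}\frac{\gamma_j(\lambda)-\gamma_j(\mu)}{r_m}\log_pa_j+\frac{\lambda_m-\mu_m}{r_m}\log_p(a^r). \tag{3.7}
$$
By (3.1) and $v_p(r_m)\le R$, the last term of (3.7) has valuation at least $2wTX\ge wL$. If we omit it, the right side of (3.6) becomes a linear combination of values $f_{i,t',\tau'}(x)$ with $t'+|\tau'|\le\sigma$, and these are zero. Therefore $v_p(f^{(l)}(x))\ge wL-UR\ge V$.

Lemma 2.4 now gives $|f(z)|_p\le e^{-EL/2}\le e^{-62TX}$, which proves (3.5).

*Step 3: extraction of roots.* Assume $H(i,R,\sigma)$, where $i<J$. The values of $f_{i,t,\tau}$ on $\mathcal Z_i(3X)$ are rational. Comparing (3.5) with (3.4), for $d=1$ and $Y=3X$, we see that we may triple $X$ at the cost of lowering $\sigma$ by $\theta_i$. After $m-1$ such steps we have $H(i,3^{m-1}R,\sigma-(m-1)\theta_i)$.

Let $F\subset\mathbb Q_p$ be the field generated by the numbers $\eta_\lambda=\alpha_\lambda^{1/\kappa^{i+1}}$ with $\lambda\in\Lambda_i$. These numbers have rational $\kappa$-th powers, and they generate a multiplicative group isomorphic to a subgroup of $\mathbb Z^m$. Hence $[F:\mathbb Q]\le\kappa^m\le3^m$. For $z\in\mathcal Z_{i+1}(R)$ and $\lambda\in\Lambda_i$, we have $\alpha_\lambda^z\in\mathbb Q\,\eta_\lambda$. We compare (3.5), for $X=3^{m-1}R$, with (3.4), for $d=3^m$ and $Y=R$, and obtain
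$$
f_{i,t,\tau}(z)=0\qquad(z\in\mathcal Z_{i+1}(R),\ t+|\tau|\le\sigma-m\theta_i). \tag{3.8}
$$

By the choice of $\kappa$, every $\kappa$-th root of unity in $\mathbb Q_p$ is rational. So, if $\eta_\lambda\notin\mathbb Q$, the polynomial $y^\kappa-\eta_\lambda^\kappa$ has no rational root. It is then irreducible, and $\eta_\lambda$ has trace zero. Taking the trace from $F$ to $\mathbb Q$ in (3.8) therefore removes the terms with $\lambda\notin\Lambda_{i+1}$ and multiplies the others by $[F:\mathbb Q]$. This proves $H(i+1,R,\sigma-m\theta_i)$.

*Step 4: the relation.* Since $\sum_im\theta_i\le T/4$, induction gives $H(J,R,3T/4)$. The nonzero polynomial $A_\mu$ has degree less than $UR$, and $\mathcal Z_J(R)$ has at least $R$ elements. So $A_\mu^{(t)}(z)\ne0$ for some $z\in\mathcal Z_J(R)$ and some $t<U\le T/4$. The rational numbers $c_\lambda=A_\lambda^{(t)}(z)\alpha_\lambda^z$ then form a nonzero relation of degree $T/2$ on $\Lambda_J$.

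For $\lambda\in\Lambda_J$, the number $a^{\lambda-\mu}$ is a $K$-th power in $\mathbb Q$. As the $a_j$ are pairwise coprime and are not perfect powers, $\lambda\equiv\mu\pmod K$. Let $\mu^*\in\{0,\dots,K-1\}^m$ be the residue of $\mu$. The map $\lambda\mapsto(\lambda-\mu^*)/K$ carries our relation to one on $\Lambda(T/K)$. ∎

*Proof of Theorem 2.1.* We have $T_0\ge K\ge m$. Counting the indices $\tau$ and the points of the box gives
$$
\frac{\rho(T_0)}{\#\Lambda(T_0)}\le\frac{(2T_0)^{m-1}}{(m-1)!}\cdot\frac{m^m\Omega}{T_0^m}\le\frac{m(2e)^m\Omega}{T_0}\le\frac mK .
$$
So $T_0$ is deficient.

Suppose that (3.1) holds, let $T$ be deficient, and take the relation given by Lemma 3.1. Its coefficients sum to zero, so $\Lambda(T/K)$ has at least two points. Thus $T/K\ge\log2$, and $T/2\ge K/4$.

Let $\ell_j$ be the number of values taken by $\lambda_j$ on $\Lambda(T/2)$. On $\Lambda(T/K)$ we have $0\le\lambda_j<2\ell_j/K$. Hence at least
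$$
\prod_{j=1}^m\Bigl(\ell_j-\frac{2\ell_j}K\Bigr)\ge\Bigl(1-\frac{2m}K\Bigr)\#\Lambda(T/2)
$$
translates of our relation are supported in $\Lambda(T/2)$. They are relations of degree $T/2$. They are linearly independent, because the lexicographically largest points of their supports are distinct. It follows that $\rho(T/2)\le(2m/K)\#\Lambda(T/2)$, so $T/2$ is deficient.

Thus $T_0/2^n$ is deficient for every $n$, which is impossible since deficient numbers are at least $K/4$. So (3.1) fails, that is,
$$
v_p(a^r-1)<18^mwKR\,\Omega.
$$
Finally, $w\le2E$ and $K\le3e^{2E}$, while $\Omega\le B^m$ gives $R\le12E\log B$. Since $E\le3000(m+\log p)$, the theorem follows. ∎

*Proof of Theorem 1.1.* The constants $c_1,c_2$ below depend only on $b$, the constant $C_1$ is absolute, and all three are effectively computable. Put $s=\omega(N)$, $P=P[N]$ and $B=3\log N\ge 3$. Write
$$
N=d_1b^{n_1}+\dots+d_kb^{n_k},\qquad0=n_1<\dots<n_k,\quad1\le d_j<b.
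$$
As $b\nmid N$, there is a prime $p\le b$ with $v_p(N)<v_p(b)$. For $1\le j<k$, the sum $N_j$ of the first $j$ terms satisfies
$$
v_p(N_j/N-1)\ge n_{j+1}v_p(b)-v_p(N)\ge n_{j+1}.
$$
In particular, $N_j/N$ is a $p$-adic unit, and it differs from $1$.

If the largest divisor of $N_j$ coprime to $N$ exceeds $1$, write it as a power of an integer $a$ which is not a perfect power. Then $\log a\le\log N_j<(n_j+1)\log b$. The number $N_j/N$ is a product of nonzero powers of some prime factors of $N$, and possibly of $a$. None of these bases is divisible by $p$, and their logarithms and exponents are at most $B$ in absolute value. There are at most $s+1$ bases, and the product of their logarithms is at most $(2\log P)^s\cdot2(n_j+1)\log b$. Theorem 2.1 therefore gives
$$
\frac{n_{j+1}+1}{n_j+1}\le4(2^{s+1}b)^{C_0}(2\log P)^s(\log b)\log B .
$$

Multiply these $k-1$ inequalities and use $B<3(n_k+1)\log b$. We find that $y=B^{1/(k-1)}$ satisfies
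$$
y\le G\log y,\qquad\text{where }\ G=c_1k\,(C_1\log P)^s .
$$
Since $\log y\le\sqrt y$, we get $y\le G^2$, and then $y\le2G\log G$. Also $\log G\le c_2s\log(k\log P)$, because $\log(k\log P)\ge\log(2\log2)>0$. Consequently,
$$
\frac{\log\log N}{k-1}\le\log y\le\log(2c_1c_2)+\log k+s\log(C_1\log P)+\log s+\log\log(k\log P).
$$
As $\log s\le s$, this is the required inequality. ∎

## 4. Additional remarks

*Remark 4.1.* Theorem 2.1 is not a new statement. It follows from Yu's estimate [16], which has far better constants and a far better dependence on $p$. Neither matters here, since $p$ divides $b$.

*Remark 4.2.* Classical proofs by Kummer descent [2, 14, 9] follow a single auxiliary function through the whole descent. They lose a factor of about $\log\Omega'$, where $\Omega'$ is $\Omega$ with its largest factor removed. Such a loss would add a term $\log\log\log P[N]$ in Theorem 1.1. The factor was removed in [12, 15] by means of zero estimates. We avoid it by stopping after $J=O(m+\log p)$ extractions of roots, recovering deficiency by translation, and starting again with a new auxiliary function.

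*Remark 4.3.* Theorem 1.1 has no threshold on $N$, so $k$ may vary with $N$. For example, let $S$ be a finite set of primes and let $\varepsilon>0$. The theorem shows that every large integral $S$-unit $N$ not divisible by $b$ has more than $(1-\varepsilon)(\log\log N)/\log\log\log N$ nonzero digits, which is [6, Corollary 1.5].

*Remark 4.4.* For fixed $k$ and large $N$, Theorem 1.1 and the Prime Number Theorem give
$$
P[N]>\Bigl(\frac1{k-1}-\varepsilon\Bigr)\log\log N\,\frac{\log\log\log N}{\log\log\log\log N},
$$
as in [5]. The companion result [6, Theorem 1.1] has $1/(k-2)$ here for $k\ge3$. That refinement uses an Archimedean estimate for the last gap, and we do not reprove it.
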